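# Droplet supersolid with optimal stiffness in dipolar lattice gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large filling of an optical lattice raises the energy scales of a dipolar supersolid, but the checkerboard state proposed for this purpose needs a soft roton and hence a small hopping. We minimize the large-filling energy over all density patterns. For weak on-site repulsion, the ground state is a dilute, locally triangular crystal of heavily occupied sites immersed in a superfluid. We derive its energy, superfluid fraction and phase boundary with error bounds. In the limit of vanishing on-site repulsion, its hopping range, stiffness and energy gain exceed the best checkerboard values by the factor $2+\sqrt2$, and no density pattern allows a larger factor. The droplet structure persists in the quantum Gibbs state.

---

Magnetic atoms have given access to supersolid droplet arrays in harmonic traps [1] and to insulating crystals in optical lattices [2]. A lattice supersolid is limited by the small dipolar coupling $V$ between neighboring sites. Bühler and Büchler [3] proposed to overcome this by loading $n\gg1$ atoms per site. They found a checkerboard supersolid in mean-field theory and estimated its critical temperatures from its energy gain and its superfluid stiffness, both of order $n^2V$. In this letter, we determine how large these two scales can be and identify the state that approaches the maximum.

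Mean-field studies at large filling have compared the superfluid with checkerboard and stripe patterns [3–5], while quantum Monte Carlo simulations established soft-core dipolar supersolids at fillings up to about one [6]. Crystals of multiply occupied sites were found numerically at zero hopping on the triangular lattice [7]. Cluster supersolids were found for tilted dipoles [8] and for softened dipolar potentials in the continuum [9]. To our knowledge, the global minimum of the model of Ref. [3] at weak on-site repulsion $U$ has not been determined. This is the regime in which its predicted energy scales are largest.

The mechanism is the following. For small $U$, many atoms can share one site at little cost, and such droplets act as a reservoir at nearly zero chemical potential. The superfluid sheds atoms into this reservoir as soon as its own chemical potential turns positive, well before the roton softens. The remaining superfluid is connected, and it is uniform apart from a hole around each droplet. As in the Ohta–Kawasaki model [10], one order of the energy fixes the droplet size and the next fixes the arrangement. Our main tool is an inequality that makes the problem convex in bond variables.

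We consider an $L\times L$ square lattice with $N=L^2$ sites and $nN$ atoms, continued periodically, with

$$
H=-2t\sum_{\langle xy\rangle}a_x^\dagger a_y+\frac U2\sum_x n_x^2+\frac V2\sum_{x\ne y}\frac{n_xn_y}{|x-y|^3}. \tag{1}
$$

The sums run over ordered pairs and include periodic images. Replacing $a_x$ by $\sqrt{n_x}e^{i\phi_x}$ gives the rotor model of Ref. [3], up to a constant. Put $\tau=8t/nV>0$, $u=U/V\ge0$ and $\rho_x=\psi_x^2=n_x/n$. The mean-field energy is lowest for equal phases. Per site and in units of $n^2V$, it is

$$
E[\rho]=-\tau B+\frac u2\langle\rho^2\rangle+\frac12\langle\rho J\rho\rangle,\qquad B=\langle\beta\rangle,\quad \beta_x=\psi_x\psi_{x+e}. \tag{2}
$$

Here $J$ is convolution with $J(r)=|r|^{-3}$, $J(0)=0$. Brackets and variances average over sites and over the two bond directions $e$. A ground state minimizes Eq. (2) at $\langle\rho\rangle=1$, and its energy gain is $E_{\rm g}=E[1]-E_{\min}$. The superfluid fraction along a unit vector $k$ is defined by the cost of a phase twist [11],

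$$
f_s=2\min_{\phi\ \rm periodic}\big\langle\beta_x\,(k\cdot e+\phi_{x+e}-\phi_x)^2\big\rangle\le1, \tag{3}
$$

and the stiffness, in units of $n^2V/2$, is $\Upsilon=\tau f_s$.

The Fourier transform of $J$ equals $\chi_0\approx9.0336$ at zero momentum. The even sublattice contributes $2^{-3/2}\chi_0$, so its value at ${\bf K}=(\pi,\pi)$ is $\chi_{\bf K}=-\chi_0/(2+\sqrt2)$. The checkerboard of Ref. [3] exists below the roton threshold $\tau_r=|\chi_{\bf K}|-u$, where

$$
f_s=\tau/\tau_r,\qquad \Upsilon=\tau_rf_s^2,\qquad E_{\rm g}=\tfrac12\tau_r(1-f_s)^2. \tag{4}
$$

Its energy is at least $(\chi_0+u)/2-\tau_r>1.870+3u/2$. Placing all atoms on the sublattice spanned by $(3,1)$ and $(-1,3)$ costs only $\chi_0/(2\sqrt{10})+5u<1.429+5u$. On a large lattice, the checkerboard is therefore never the ground state for $U\le V/8$.

To state the results, let $b=\tau/\chi_0$ and $g=1-b$. Let $\zeta\approx8.893$ be the sum of $|r|^{-3}$ over the nonzero points of the triangular lattice of unit density. All statements for $u\to0^+$ hold uniformly in $L\ge L_0(u,\tau)$.

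**(A)** For every $u\ge0$ and $\tau\ge\chi_0$, the uniform superfluid is the only ground state. Hence every modulated ground state has $\Upsilon<\chi_0$. For $\tau<\chi_0$, one has $E_{\rm g}\le\chi_0g^2/2$.

**(B)** For fixed $0<\tau<\chi_0$ and $u\to0$,

$$
E_{\min}=-\frac{\tau^2}{2\chi_0}+2uMg+\frac{\zeta\, g^{5/2}}{2\sqrt M}+O(u^{7/16}),\qquad M=\tau\Big(\frac{3\pi}{2\chi_0u}\Big)^{3/4}. \tag{5}
$$

In every ground state, a fraction $g+O(u^{1/4})$ of the atoms occupies isolated sites, the droplets. All but a vanishing fraction of the droplets have $\rho_x=M[1+o(1)]$, and their arrangement is locally triangular. The superfluid fraction is $f_s=b+O(u^{1/8})$ in every direction.

**(C)** As $u\to0$, the uniform superfluid ceases to be the ground state below

$$
\tau_c=\chi_0\Big[1-2\Big(\frac{3\pi}{2\chi_0}\Big)^{3/4}u^{1/4}+O\big(u^{1/2}|\ln u|\big)\Big]. \tag{6}
$$

**(D)** Fix $0<\tau<\chi_0$ and put $\theta=T/n^2V$. Let $u,\theta\to0$ with $1/n+\theta|\ln\theta|=o(u^{3/8})$. Measure all $n_x$ in the Gibbs state of Eq. (1). With probability tending to one, the outcome has the droplet fraction, masses and arrangement of (B), up to a vanishing fraction of misplaced atoms.

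"Locally triangular" has the following meaning. Rescale the droplet positions to unit density, and fix any radius and any tolerance. Then the fraction of droplets whose surroundings within that radius match a rotated triangular lattice, to that tolerance, tends to one.

By (B), all three relations in Eq. (4) hold as $u\to0$ with $\tau_r$ replaced by $\chi_0$. At equal superfluid fraction, the hopping, the stiffness and the energy gain thus grow by $\chi_0/|\chi_{\bf K}|=2+\sqrt2$. It also follows that all bounds in (A) are sharp.

We begin the derivation with the stability of the superfluid. For any periodic $\rho\ge0$, any $r$ and either direction $e$,

$$
\langle\rho_x\rho_{x+r}\rangle-\langle\beta_x\beta_{x+r}\rangle=\tfrac12\big\langle(\psi_x\psi_{x+r}-\psi_{x+e}\psi_{x+e+r})^2\big\rangle .
$$

We use this for $|r|>1$ and keep the right-hand side only for $r=\pm2e$. The four terms of $\langle\rho J\rho\rangle$ with $|r|=1$ add up to $4\langle\beta^2\rangle$. Therefore

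$$
\langle\rho J\rho\rangle\ge\langle\beta\tilde J\beta\rangle+\tfrac18\langle D^2\rangle,\qquad D_x=\psi_x\psi_{x+2e}-\psi_{x+e}\psi_{x+3e}. \tag{7}
$$

The kernel $\tilde J(r)$ equals $4$ at $r=0$, vanishes at $|r|=1$, and equals $J(r)$ elsewhere. Its sum is again $\chi_0$.

Unlike $J$, this kernel is positive definite. To see this, subtract $(1+r^2)^{-3/2}$, whose continuum Fourier transform is $2\pi e^{-|k|}$. By Poisson summation, the subtracted kernel is positive definite on the lattice and has sum at least $2\pi$. The difference equals $3$ at the origin and totals $-\sqrt2$ on the nearest neighbors. Elsewhere it is positive, with total at most $\chi_0-2\pi-3+\sqrt2$. Its Fourier transform is thus at least $6+2\pi-2\sqrt2-\chi_0>2/5$. For every real bond function $h$,

$$
\langle h\tilde Jh\rangle\ge\chi_0\langle h\rangle^2+\tfrac25\operatorname{Var}h. \tag{8}
$$

The shifted energy $w=E+\chi_0b^2/2$ then obeys, at any mean density,

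$$
w[\rho]\ge\frac{\chi_0}2(B-b)^2+\frac15\operatorname{Var}\beta+\frac1{16}\langle D^2\rangle+\frac u2\langle\rho^2\rangle. \tag{9}
$$

For $\langle\rho\rangle=1$ we have $\langle\rho^2\rangle\ge1$ and $B\le1$, with $B=1$ only for $\rho\equiv1$. Since $w[1]=\chi_0(1-b)^2/2+u/2$, Eq. (9) proves (A).

From now on, $\varepsilon=u^{1/4}$ is small, and $c,C$ are positive constants independent of $u,L,n,T$. We will need one further property of the remainder in Eq. (9). If $\rho\le C$ and $B\ge c$, then

$$
G:=\langle\rho\rangle-B=\tfrac12\langle(\psi_x-\psi_{x+e})^2\rangle\le C\big(\operatorname{Var}\beta+\langle D^2\rangle\big). \tag{10}
$$

Indeed, on four consecutive sites $0,1,2,3$,

$$
B(\rho_2-\rho_1)=\beta_1D_0-(\beta_0-B)\rho_2+(\beta_2-B)\rho_1,
$$

which bounds $\langle(\rho_2-\rho_1)^2\rangle$. Equation (10) follows from $4B(\psi_2-\psi_1)^2\le(\rho_2-\rho_1)^2+4|\beta_1-B|\,|\rho_2-\rho_1|$.

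Next, we compute the energy of a droplet state. Call a periodic $d\ge0$ *dilute* if its nonzero values $d_a$ lie in $[c\varepsilon^{-3},C\varepsilon^{-3}]$ and satisfy $(Jd)_a\le C\varepsilon$. Its droplets are then at least $c\varepsilon^{-4/3}$ apart, and their number per site is at most $C\varepsilon^3\langle d\rangle$. If $a$ is the droplet nearest to $x$, then $|x-a'|\ge|a-a'|/2$ for every other droplet, so

$$
\sum_{a'\ne a}\frac{d_{a'}}{|x-a'|^3}\le8(Jd)_a\le C\varepsilon. \tag{11}
$$

Define the truncated potentials and the Thomas–Fermi background by

$$
p_a(x)=\min\big(\tau,\,d_a/|x-a|^3\big),\qquad p=\min\Big(\tau,\sum_ap_a\Big),\qquad s=b-p/\chi_0,
$$

with $p_a(a)=\tau$. Off the droplets, $p=\min(\tau,Jd)$, and $s$ vanishes on and next to them. We have $p_a\le C(1+\varepsilon|x-a|)^{-3}$ and $|\nabla p_a|\le C\varepsilon(1+\varepsilon|x-a|)^{-4}$. Summing over droplets gives

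$$
\langle b-s\rangle\le C\varepsilon\langle d\rangle,\qquad \langle|s_{x+r}-s_x|\rangle\le C\langle d\rangle\min(\varepsilon^2|r|,\varepsilon). \tag{12}
$$

Let $F(v)=[\tau^2-(\tau-v)_+^2]/2\chi_0$. This function is concave, with $F(0)=0$, $F'(0)=b$ and $F'(p)=s$. Let $q$ be the sum of the $p_{a'}$ over all droplets but the nearest one, $a$. Then $F(p)\ge F(p_a)+qs$, while the other droplets contribute at most $qb$ to $\sum_{a'}F(p_{a'})$. Subadditivity and Eq. (11) give

$$
0\le\sum_{a'}F(p_{a'})-F(p)\le C\varepsilon(b-s).
$$

The lattice sum of $F(p_a)$ differs by $O(1/\varepsilon)$ from its integral, which is

$$
\frac{\tau^2}{2\chi_0}\Big(\frac{d_a}\tau\Big)^{2/3}\Big[\pi+2\pi\int_1^\infty(2y^{-3}-y^{-6})\,y\,dy\Big]=\kappa d_a^{2/3},\qquad\kappa=\frac{9\pi\tau^{4/3}}{4\chi_0}.
$$

The energy of the holes is consequently

$$
\frac{\chi_0}2\langle b^2-s^2\rangle=\langle F(p)\rangle=\kappa\langle d^{2/3}\rangle+O(\varepsilon^2\langle d\rangle). \tag{13}
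$$

For $\rho=d+s$, we use $B\ge\langle s\rangle-\langle|s_{x+e}-s_x|\rangle$, $\langle sJs\rangle\le\chi_0\langle s^2\rangle$ and $s(Jd-\tau)=-\chi_0s^2$ to obtain

$$
w[d+s]\le E_d+\frac u2+C\varepsilon^2\langle d\rangle,\qquad E_d=\Big\langle\frac u2d^2+\kappa d^{2/3}\Big\rangle+\frac12\langle dJd\rangle. \tag{14}
$$

A droplet of mass $m$ thus costs $um/2+\kappa m^{-1/3}$ per unit mass. This is minimal at $m=M$, with value $\mu_*=2uM$, which is of order $\varepsilon$.

Now take a triangular lattice of density $g/M$. Keep its points that lie in the periodic cell, at least one spacing from the boundary, and round them to lattice sites. For large $L$, this changes the density and the dipolar sum by a relative amount $O(\varepsilon)$. By Eq. (12) and continuity, a common mass $M[1+O(\varepsilon)]$ gives $\langle d+s\rangle=1$. This trial state has

$$
w\le\mu_*g+\frac{\zeta g^{5/2}}{2\sqrt M}+\frac u2+C\varepsilon^2g, \tag{15}
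$$

uniformly for $\tau<\chi_0$ bounded away from zero. This is the upper bound in Eq. (5).

We now show, without any ansatz, that every ground state consists of a dilute $d$ and a bounded background. A minimizer has no empty site, because admixing a fraction $\delta$ of the uniform density would gain order $\sqrt\delta$ and cost order $\delta$. Its local chemical potential

$$
\mu_x=N\frac{\partial E}{\partial\rho_x}=u\rho_x+(J\rho)_x-\frac\tau4\sum_{|y-x|=1}\frac{\psi_y}{\psi_x} \tag{16}
$$

is therefore constant. For later use, we assume only that $\rho>0$, $\langle\rho\rangle=1$ and $|\mu_x-\mu_y|\le2\varepsilon$ for all $x,y$. We treat two regimes:

- (I) $\tau<\chi_0$ is fixed and $w\le C\varepsilon$.
- (II) $0\le g\le C\varepsilon$ and $w\le C\varepsilon^2$.

Ground states obey these energy bounds, by Eq. (15) and by comparison with $\rho\equiv1$, respectively. Let $\eta=\max(\varepsilon,\max_x|\mu_x|)$. Averaging Eq. (16) with weight $\rho$ gives

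$$
\langle\rho\mu\rangle=2w+\tau(B-b). \tag{17}
$$

By Eq. (9), $\eta\le C\sqrt\varepsilon$ in (I) and $\eta\le C\varepsilon$ in (II).

Equation (16) implies $\rho_x[u\rho_x+(J\rho)_x-\eta]\le\tau\beta_{\max}$. At the less occupied end of the bond with the largest $\beta$, we have $\rho_x\le\beta_{\max}$ and $\rho_x(J\rho)_x\ge\beta_{\max}^2$. Hence $\beta_{\max}\le\tau+\eta$, and at every site

$$
u\rho_x+(J\rho)_x\le\eta+C/\rho_x. \tag{18}
$$

For a bound in the other direction, average Eq. (16) over a square $S$ of $r\times r$ sites. Using $\psi_y/\psi_x+\psi_x/\psi_y\ge2$ on its $2r(r-1)$ internal bonds gives

$$
\frac1{r^2}\sum_{y\in S}\big[u\rho_y+(J\rho)_y\big]\ge\tau(1-1/r)-\eta. \tag{19}
$$

Suppose $\rho_x=m\ge\tau$, and choose $r=\lceil2(m/\tau)^{1/3}\rceil$ and $S=x+[r,2r)\times[0,r)$. The site $x$ contributes at most $\tau/8$ to the left of Eq. (19). The other sites within distance $6r$ of $x$ have total mass at most $(6r)^3(J\rho)_x$, so they contribute at most $Cr(J\rho)_x$. All remaining sites contribute at most $8(J\rho)_x$. With Eq. (18), we find

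$$
\tau/4\le C\big(\eta\, m^{1/3}+m^{-2/3}\big).
$$

Every site thus has either $\rho_x\le C$ or $\rho_x\ge c\eta^{-3}$.

Split $\rho=\sigma+d$ accordingly into light and heavy sites. Since $\beta$ is bounded, the bonds touching heavy sites contribute $O(\eta^3\langle d\rangle)$ to $B$, and

$$
w[\rho]=w[\sigma]+\frac u2\langle d^2\rangle+\frac12\langle dJd\rangle+\langle\sigma Jd\rangle+O(\eta^3\langle d\rangle). \tag{20}
$$

In (I), the four main terms are nonnegative and hence each $O(\varepsilon)$. Equations (9) and (10), applied to $\sigma$, give $\langle d\rangle=1-B+O(\varepsilon)\ge g/2$. Moreover,

$$
\langle d\mu\rangle=u\langle d^2\rangle+\langle dJ\rho\rangle+O(\eta^3)=O(\varepsilon).
$$

So $\eta\le C\varepsilon$ holds in (I) as well, and Eq. (17) then yields $\langle d\rangle=g+O(\varepsilon)$ in this regime. By Eq. (18), $d$ is dilute in both regimes.

We can now match Eq. (14) from below. Let $\beta$, $D$ and $G$ refer to $\sigma$, and put $h_x=\beta_x-s_x$. The arithmetic–geometric mean inequality and Eq. (12) give

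$$
\langle\sigma Jd\rangle\ge\langle\sigma p\rangle\ge\langle\beta_x\min(p_x,p_{x+e})\rangle\ge\langle\beta p\rangle-C\varepsilon^2\langle d\rangle.
$$

We insert this and Eq. (7) into Eq. (20), use $p-\tau=-\chi_0s$, and complete the square:

$$
\tfrac12\langle\beta\tilde J\beta\rangle-\chi_0\langle\beta s\rangle=\tfrac12\langle h\tilde Jh\rangle-\tfrac{\chi_0}2\langle s^2\rangle+\big\langle(h+\tfrac s2)(\tilde J-\chi_0)s\big\rangle.
$$

The last term is bounded in modulus by $C\sum_r\tilde J(r)\langle|s_{x+r}-s_x|\rangle\le C\varepsilon^2|\ln\varepsilon|\langle d\rangle$. Equations (8) and (13) then yield

$$
w[\rho]\ge E_d+\frac u2\langle\sigma^2\rangle+\frac{\chi_0}2\langle h\rangle^2+Q-C\varepsilon^2|\ln\varepsilon|\langle d\rangle, \tag{21}
$$

where $Q=\frac15\operatorname{Var}h+\frac1{16}\langle D^2\rangle$.

The arrangement of the droplets follows from the universal optimality of the triangular lattice, conjectured by Cohn and Kumar [12] and proved in a recent preprint [13]. We use it in this form: *for every periodic planar set of unit density and every $\lambda>0$, the mean over its points $x$ of $\sum_{y\ne x}e^{-\lambda|x-y|^2}$ is at least its value for the triangular lattice of unit density.* Only the third term of Eq. (5) and the triangular arrangement depend on this theorem. Since

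$$
r^{-3}=\frac2{\sqrt\pi}\int_0^\infty\sqrt\lambda\,e^{-\lambda r^2}d\lambda, \tag{22}
$$

a periodic set of density $\nu$ has mean dipolar sum $(\zeta+Y)\nu^{3/2}$ with $Y\ge0$.

In regime (I), call a droplet regular if $|d_a/M-1|\le\delta=A\varepsilon^{1/4}$, where $A$ is a constant. Let $\nu$ and $Y$ refer to the regular droplets, and let $\rho'$ be the mass per site of the others. Each of the others costs at least $\mu_*+c\varepsilon\delta^2$ per unit mass. We drop their interactions and use $M\nu\ge(\langle d\rangle-\rho')/(1+\delta)$. Equation (21) becomes

$$
w\ge\mu_*g+\frac{\zeta g^{5/2}}{2\sqrt M}+\varepsilon^{3/2}\big[(cA^2-C)\rho'+c(M\nu)^{5/2}Y\big]-CA\varepsilon^{7/4}. \tag{23}
$$

Fixing $A$ with $cA^2>C$ completes the proof of Eq. (5). Furthermore, $E[\rho]\le E_{\min}+o(\varepsilon^{3/2})$ forces $\rho'\to0$, $M\nu\to g$ and $Y\to0$. As all masses are comparable to $M$, the fraction of irregular droplets vanishes.

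It remains to turn $Y\to0$ into geometry; see Ref. [14] for related rigidity results. Rescale the regular droplets to unit density. The mean number of neighbors within distance $r$ is at most $Cr^3$. The radial pair distributions therefore have limit points, along which all Gaussian sums converge. By Eq. (22) and Fatou's lemma, each limit has the Gaussian sums of the triangular lattice. By uniqueness of the Laplace transform, it has the same pair distribution as that lattice.

Let $\ell$ be the triangular spacing, and fix a small $\gamma>0$. Only a vanishing fraction of the points has a neighbor closer than $\ell-\gamma$, and we delete these. The remaining set still has $Y\to0$, so its mean number of neighbors within $\ell+\gamma$ tends to six. Two such neighbors subtend an angle of at least $\pi/3-O(\gamma)$, so no point has seven. Hence all but a vanishing fraction have exactly six, forming a regular hexagon up to $O(\gamma)$.

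Each exceptional, deleted or irregular point lies within a fixed distance of only boundedly many retained points. Almost all droplets therefore have none of these within any given radius. Around such a droplet, adjacent hexagons join into a triangular patch with error $O(\gamma)$. Since $\gamma$ is arbitrary, the arrangement is locally triangular.

Next, we establish the superfluid response, which requires excluding thin insulating walls. By Eq. (11), there is $R=C/\varepsilon$ such that $Jd\le\tau/4$ beyond distance $R$ from all droplets. At such sites, Eq. (16) gives $\psi_y\le C\psi_x$ for every neighbor $y$. Let $x$ lie beyond distance $2R$. On a $4\times4$ square containing $x$, Eq. (19) shows that the mean of $u\sigma+J\sigma$ exceeds $\tau/3$. As $\sigma$ is bounded and $J$ is summable, some site at bounded distance from $x$ has $\sigma\ge c$. Chaining the neighbor inequality gives $\psi_x\ge c$.

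We now use Thomson's principle. Write the uniform current $k\cdot e$ as the lattice curl of a linear function on plaquettes. Modify this function within $4R$ of each droplet, keeping its gradient bounded, so that it is constant within $3R$. These discs are disjoint and cover a fraction $O(\varepsilon)$ of the lattice. The resulting current $j$ is periodic, bounded and divergence-free, and it flows only where $\beta\ge c$. For every periodic $\phi$, it satisfies $2\langle j\,(k\cdot e+\phi_{x+e}-\phi_x)\rangle=1$. With $\beta$ again referring to $\rho$, the Cauchy–Schwarz inequality gives

$$
\frac1{f_s}\le2\Big\langle\frac{j^2}\beta\Big\rangle\le\frac1b+C\langle|\beta-b|\rangle+C\varepsilon. \tag{24}
$$

Conversely, $\phi=0$ in Eq. (3) gives $f_s\le b+2\langle|\beta-b|\rangle$. Equation (9) implies $\langle|\beta-b|\rangle\le C\sqrt\varepsilon$, which completes (B).

For the phase boundary, note that $E[\rho]-E[1]$ increases with $\tau$ at the rate $1-B\ge0$. There is thus a single threshold $\tau_c$. In regime (II), we apply Eq. (21) with

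$$
E_d\ge\mu_*\langle d\rangle,\qquad\langle\sigma^2\rangle\ge1-2\langle d\rangle,\qquad\langle h\rangle\ge g-\langle d\rangle-G.
$$

Equations (10) and (12) give $G\le C(Q+\varepsilon\langle d\rangle)$. Using $\langle h\rangle^2\ge2g\langle h\rangle-g^2$, we find for every ground state

$$
0\ge w[\rho]-w[1]\ge\langle d\rangle\big(\mu_*-\chi_0g-C\varepsilon^2|\ln\varepsilon|\big)+(1-C\varepsilon)Q. \tag{25}
$$

For $\chi_0-\tau<\mu_*-C\varepsilon^2|\ln\varepsilon|$, this forces $d=0$ and $Q=G=0$, so $\rho$ is uniform.

Conversely, take the trial state of Eq. (15) built for $\tau'=\chi_0(1-\varepsilon^2)$. It has $1-B\ge\varepsilon^2$. At $\tau<\tau'$, its energy relative to the uniform state is therefore at most $\varepsilon^2[\mu_*+C\varepsilon^2-(\tau'-\tau)]$. In both bounds, $\mu_*$ may be evaluated at $\tau=\chi_0$ with error $O(\varepsilon^2)$. This proves (C).

Finally, we include quantum and thermal fluctuations. In the occupation basis, $\sum a_x^\dagger a_y$ is a symmetric matrix with nonnegative entries. It is bounded above by the diagonal matrix of its row sums, and these are at most $\sum\sqrt{(n_x+1)(n_y+1)}$. With $\hat\rho_x=(n_x+1)/(n+1)$, which has mean one, this gives the operator inequality

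$$
\frac H{Nn^2V}\ge E[\hat\rho]-\frac Cn. \tag{26}
$$

For an upper bound we use coherent states, as in Ref. [15]. Let $|z\rangle$ have all atoms in the orbital $z/\sqrt N$, with $\langle|z|^2\rangle=1$. Its energy per site, in units of $n^2V$, exceeds the mean-field value by at most $C/n$. These states resolve the identity, and the entropy is at most the logarithm of the Hilbert-space dimension. By Jensen's inequality, the thermal energy is therefore at most

$$
-T\ln\int dz\,e^{-\langle z|H|z\rangle/T},
$$

where $dz$ is the uniform probability measure on the sphere.

Restrict the integral to the normalized versions of $\psi+\xi$, where $\psi^2$ is a ground state and $|\xi_x|\le\theta\le1/2$. Representing $dz$ by a normalized complex Gaussian vector shows that this set has measure at least $(\theta^2e^{-4})^N$. On it, the mean-field energy is at most $E_{\min}+C\theta$. Indeed, the norm and the hopping term change by $O(\theta)$, and the interaction is controlled by $|\psi+\xi|^2\le(1+\theta)\psi^2+2\theta$. Together with Eq. (26), the thermal average of the nonnegative quantity $E[\hat\rho]-E_{\min}$ is at most $C(1/n+\theta|\ln\theta|)$.

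Under the hypothesis of (D), Markov's inequality gives $E[\hat\rho]\le E_{\min}+o(\varepsilon^{3/2})$ with probability tending to one. For such an outcome we follow Ekeland [16] and let $\rho$ minimize $E[\rho]+\varepsilon\langle|\rho-\hat\rho|\rangle$ at $\langle\rho\rangle=1$. Then $E[\rho]\le E[\hat\rho]$ and $\langle|\rho-\hat\rho|\rangle=o(\sqrt\varepsilon)$. As before, $\rho>0$, and moving mass between two sites shows that $|\mu_x-\mu_y|\le2\varepsilon$. Thus $\rho$ lies in regime (I), and Eq. (23) and its consequences apply. This proves (D).

For the chromium parameters of Ref. [3], with $n\approx40$, the limiting hopping rises from $6.2$ Hz to about $21$ Hz. The price is a high peak occupation. At $f_s=1/2$ and $U=V/100$, the leading-order formulas give about 3500 atoms per droplet and a spacing of 14 sites. These numbers are only indicative, since the first correction in Eq. (6) is then about 40%. At such occupations, three-body loss and the dependence of $U$ on the atom number, both absent from Eq. (1), must be taken into account. The checkerboard may also survive as a metastable state.

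The factor $2+\sqrt2$ applies to the two energy scales from which Ref. [3] estimates the critical temperatures; we have not computed those temperatures themselves. As in Ref. [3], the superfluid response is obtained in mean-field theory. The triangular order extends over arbitrarily many droplet spacings as $U/V\to0$. Whether it has infinite range at fixed $U/V$ remains open.
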